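\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newproof{proof}{Proof}
\newproof{proofmain}{Proof of Theorem~\ref{thm:main}}
\newproof{proofsparse}{Proof of Theorem~\ref{thm:sparse}}
\newproof{proofdim}{Proof of Theorem~\ref{thm:dim}}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\PP}{\mathfrak P}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{How fast does the number of even delta-matroids grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are $2^{(1+o(1))2^n/n}$ even delta-matroids on $n$ elements. Those arising from two-fold packings of the hypercube attain this rate of growth, but form a vanishing proportion of the total. The same method shows that the space of real tropical Wick vectors has dimension $(1+o(1))2^n/n$.
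\end{abstract}

\maketitle

\section{Introduction}

One of the basic problems of matroid theory is to estimate the number $m_n$ of matroids on the set $[n]=\{1,\ldots,n\}$. Early bounds were given by Piff~\cite{Piff} and Knuth~\cite{Knuth}. Knuth's construction, applied to the codes of Graham and Sloane~\cite{GS}, gives the first inequality in
\[
\frac1n\binom n{\lfloor n/2\rfloor}\leq \log m_n\leq \frac{2+o(1)}n\binom n{\lfloor n/2\rfloor},
\]
and the second is due to Bansal, Pendavingh and van der Pol~\cite{BPP}. (All our logarithms are binary.) The lower bound counts sparse paving matroids. Pendavingh and van der Pol~\cite{PP1} proved that the logarithm of the number of sparse paving matroids is asymptotic to $\log m_n$, and a conjecture of Mayhew, Newman, Welsh and Whittle~\cite{MNWW} predicts that almost all matroids are sparse paving. No asymptotic formula for $\log m_n$ is known. Here we solve the corresponding problem for even delta-matroids.

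Following Bouchet~\cite{Bouchet}, a \emph{delta-matroid} is a pair $(E,\Ff)$ in which $E$ is finite and $\Ff$ is a non-empty family of subsets of $E$, called \emph{feasible}, with the following \emph{exchange property}.
\begin{quote}
Whenever $X$ and $Y$ are feasible and $e\in X\sd Y$, the set $X\sd\{e,f\}$ is feasible for some $f\in X\sd Y$.
\end{quote}
It is \emph{even} if $|X\sd Y|$ is even for all feasible $X$ and $Y$, in which case we must have $f\neq e$ above. The bases of a matroid give an even delta-matroid, as do the non-singular principal submatrices of a skew-symmetric matrix with zero diagonal. Thus even delta-matroids play the role for Pfaffians that matroids play for determinants; see~\cite{Rincon}.

Let $e_n$ be the number of even delta-matroids on $[n]$. Funk, Mayhew and Noble~\cite{FMN} began the asymptotic enumeration of delta-matroids, and their arguments give
\[
\frac12\cdot\frac{2^n}n\leq \log e_n\leq O(\log^2n)\cdot\frac{2^n}n .
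\]
We know of no later improvement, and these are the bounds quoted in recent work of Noble and Williams~\cite{NW}. Our main result closes the gap, and shows that neither bound is sharp.

\begin{thm}\label{thm:main}
$\log e_n=(1+o(1))\,2^n/n$. More precisely,
\[
(1-o(1))\frac{2^n}n\leq\log e_n\leq\big(1+O(n^{-1/10}\log^4n)\big)\frac{2^n}n,
\]
and $\log e_n\geq 2^n/n$ when $n\geq4$ is a power of two.
\end{thm}

Call an even delta-matroid \emph{sparse} if, for every set $Z$ whose parity differs from that of the feasible sets, at most two of the sets $Z\sd\{e\}$ are infeasible. The even delta-matroids constructed in~\cite{FMN}, by choosing a sparse paving matroid of each even rank, are all sparse. Let $s_n$ be the number of sparse even delta-matroids on $[n]$. Our second result says that the analogue of the theorem of Pendavingh and van der Pol holds for this class, whereas the analogue of the conjecture in~\cite{MNWW} fails.

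\begin{thm}\label{thm:sparse}
$\log s_n=(1+o(1))\log e_n$, but $s_n\leq 2^{-1.1^n}e_n$ once $n$ is large enough.
\end{thm}

Our method also applies to the valuated delta-matroids of Dress and Wenzel~\cite{DW}. Let $\Ww_n$ be the space of real-valued tropical Wick vectors on the even subsets of $[n]$, defined in Section~\ref{sec:val}. This is the finite part of Rinc\'on's even $\Delta$-Dressian~\cite{Rincon}. For valuated matroids of middle rank, Pendavingh~\cite{Pendavingh} determined the dimension of the corresponding space up to a constant factor.

\begin{thm}\label{thm:dim}
$\dim\Ww_n=(1+o(1))\,2^n/n$.
\end{thm}

The main step in the proof of Theorem~\ref{thm:main} is a compression. We read through the subsets of $[n]$ in a random lexicographic order, and record an infeasible set only when a few simple rules fail to deduce its infeasibility. However many infeasible sets there are, those recorded come very close to satisfying the sparseness condition. They can then be counted with the container method. Reductions of a similar kind were found for matroids, by different means, in~\cite{PP1,PP2}.

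\section{Preliminaries}

From now on we write $X+Y$ for $X\sd Y$ and $X+a$ for $X\sd\{a\}$. We regard the subsets of $[n]$ as the vertices of the hypercube, so the \emph{neighbours} of $X$ are the sets $X+a$, and the \emph{distance} from $X$ to $Y$ is $|X+Y|$. For $C\subseteq[n]$, the family $\{X+A:A\subseteq[n]-C\}$ is a \emph{face} of \emph{codimension} $|C|$. Let $\Ee$ and $\Oo$ be the families of sets of even and odd size; we call their members \emph{even} and \emph{odd}. Put
\[
N=|\Ee|=|\Oo|=2^{n-1}\qquad\text{and}\qquad\epsilon=n^{-1/10}.
\]
Unless a range is stated, $n$ is assumed to be sufficiently large. All implied constants are absolute.

Replacing each feasible set $X$ by $X+\{1\}$ preserves the exchange property and sparseness. So exactly $e_n/2$ delta-matroids on $[n]$ have $\Ff\subseteq\Ee$, and $s_n/2$ of them are sparse. We work only with delta-matroids having $\Ff\subseteq\Ee$.

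For $\Ss\subseteq\Ee$ and $Z\in\Oo$, let $\deg_\Ss(Z)$ be the number of neighbours of $Z$ in $\Ss$. Writing $x^+=\max\{x,0\}$, define the \emph{excess} of $\Ss$ to be
\[
\ex(\Ss)=\sum_{Z\in\Oo}(\deg_\Ss(Z)-2)^+.
\]
Counting edges gives
\begin{equation}\label{eq:size}
n|\Ss|=\sum_{Z\in\Oo}\deg_\Ss(Z)\leq 2N+\ex(\Ss).
\end{equation}
A \emph{triad} consists of three distinct even sets with a common neighbour. Two distinct vertices of the hypercube have at most two common neighbours, and so the common neighbour of a triad is unique. Hence $\Ss$ contains exactly $\sum_Z\binom{\deg_\Ss(Z)}3$ triads, and this number is at least $\ex(\Ss)$. We say that $\Ss$ is \emph{sparse} if it contains no triad. Thus a delta-matroid is sparse exactly when $\Ee-\Ff$ is. Sparse families are the even-weight version of the two-fold packings of coding theory; see~\cite{KrP}.

We will use the standard estimate
\begin{equation}\label{eq:binom}
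\log\sum_{i\leq m}\binom Ni\leq m\log\frac{3N}m=O(m\log n)\qquad\text{for }N/n^2\leq m\leq N .
\end{equation}
The only fact about delta-matroids that we need is the following. It is well known (see, for example,~\cite{BCN}), and we include the short proof.

\begin{lem}\label{lem:nearest}
Let $r$ be the distance from a set $X$ to a nearest feasible set of an even delta-matroid. If $X+A$ is feasible, then $X+B$ is feasible for some $B\subseteq A$ with $|B|=r$.
\end{lem}

\begin{proof}
Among the sets $B$ of size $r$ with $X+B$ feasible, choose one minimizing $|B-A|$. Suppose that $e\in B-A$. By the exchange property, $X+B+e+f$ is feasible for some $f\in A+B$ other than $e$. The definition of $r$ forces $f\notin B$. So $f\in A$, and $B+e+f$ contradicts the choice of $B$.\qed
\end{proof}

\section{How numerous are the sparse families?}

This section contains the lower bound in Theorem~\ref{thm:main}, followed by a matching upper bound for the number of families that are close to being sparse. Our construction is stated in the generality needed for Section~\ref{sec:typical}.

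\begin{lem}\label{lem:construct}
Let $n\geq4$ and $\Ll\subseteq\Ee$. Suppose that $\deg_\Ll(Z)\leq3$ for every odd set $Z$, and that $Z+a+b+c\in\Ll$ whenever $Z+a$, $Z+b$ and $Z+c$ are distinct members of $\Ll$. Then $([n],\Ee-\Ll)$ is a delta-matroid. In particular, this is so if $\Ll$ is sparse.
\end{lem}

\begin{proof}
Since $n\geq4$, the family $\Ee-\Ll$ is non-empty. Let $X,Y\in\Ee-\Ll$ and $e\in X+Y$, and put $Z=X+e$. We need an element $f$ of the odd set $Z+Y$ with $Z+f\notin\Ll$. Suppose there is none. Then $|Z+Y|\leq\deg_\Ll(Z)\leq3$, so $|Z+Y|$ is one or three. In both cases $Y\in\Ll$, a contradiction.\qed
\end{proof}

Large sparse families are supplied by a theorem from~\cite{KP}.

\begin{thm}[Kabatiansky and Panchenko]
The largest binary code of length $n$ and minimum distance at least three has $(1+o(1))2^n/n$ words.
\end{thm}

\begin{cor}\label{cor:lower}
There is a sparse family of size $(1-o(1))2^n/n$, and one of size $2^n/n$ when $n\geq4$ is a power of two. Consequently the lower bounds in Theorem~\ref{thm:main} hold for $\log s_n$, and hence for $\log e_n$.
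\end{cor}

\begin{proof}
Append a parity bit to a largest code of length $n-1$ and minimum distance at least three. This gives a family $\Cc\subseteq\Ee$ of size $(1-o(1))N/n$ whose members are at pairwise distance at least four. If $n$ is a power of two, the Hamming code gives $|\Cc|=N/n$. The family $\Cc'=\{X+\{1,2\}:X\in\Cc\}$ is disjoint from $\Cc$, and an odd set has at most one neighbour in each of $\Cc$ and $\Cc'$. So $\Cc\cup\Cc'$ is sparse. Now apply Lemma~\ref{lem:construct} to each of its subfamilies.\qed
\end{proof}

We turn to upper bounds. Say that $\Ss\subseteq\Ee$ is \emph{nearly sparse} if $\deg_\Ss(Z)\leq\sqrt n$ for every odd set $Z$, and $\Ss$ contains at most $Nn^{-2/5}\log^3n$ triads. Every subfamily of a nearly sparse family is nearly sparse.

Balogh, Treglown and Wagner~\cite{BTW} counted error-correcting codes using the graph container method, which goes back to Kleitman and Winston~\cite{KW}. Since our constraints involve three sets at a time, we use a version of the hypergraph container algorithms of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. We give the argument in full.

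\begin{lem}\label{lem:containers}
There is a collection $\PP$ of pairs $(\Tt,\Aa)$ of disjoint subfamilies of $\Ee$ with the following properties.
\begin{enumerate}
\item[(i)] Each nearly sparse family $\Ss$ satisfies $\Tt\subseteq\Ss\subseteq\Tt\cup\Aa$ for exactly one pair in $\PP$.
\item[(ii)] Each pair in $\PP$ has $|\Tt|=O(\epsilon\log^3n)N/n$ and $\ex(\Aa)\leq3\epsilon N$.
\item[(iii)] $\log|\PP|=O(\epsilon\log^4n)N/n$.
\end{enumerate}
\end{lem}

\begin{proof}
We describe a procedure whose input is a nearly sparse family $\Ss$. It starts with $\Tt=\emptyset$ and $\Aa=\Ee$. To \emph{query} a set $X\in\Aa$ is to remove it from $\Aa$ and, if $X\in\Ss$, to add it to $\Tt$. In the latter case the query is \emph{successful}. All choices are made by a fixed rule that depends on $\Ss$ only through the outcomes of earlier queries.

There is one round for each $k=3\cdot2^j$, where $j$ decreases from $\lceil\log n\rceil$ to $0$. During a round certain triads become \emph{marked}, and all marks are erased when it ends. For $Y\in\Aa$, let $\alpha(Y)$ be the number of marked triads consisting of $Y$, another member of $\Aa$ and a member of $\Tt$. Let $\beta(Y)$ be the number consisting of $Y$ and two members of $\Tt$. In round $k$ we repeatedly carry out the first of the following steps that applies, and the round ends when none does.
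\begin{enumerate}
\item[(a)] If some $X\in\Aa$ has $\beta(X)\geq n^{7/10}$, query $X$.
\item[(b)] If some $X\in\Aa$ has $\alpha(X)\geq kn^{4/5}$, query $X$.
\item[(c)] If $\sum_{Z\in\Oo}\lfloor\deg_\Aa(Z)/k\rfloor>\epsilon N$, then for each odd $Z$ form $\lfloor\deg_\Aa(Z)/k\rfloor$ disjoint \emph{groups}, each consisting of $k$ neighbours of $Z$ in $\Aa$. Query a set $X$ lying in the greatest number of groups. If the query is successful, mark every triad that contains $X$ and is contained in a group.
\end{enumerate}

Let $\PP$ be the collection of all final pairs $(\Tt,\Aa)$. The pair produced by $\Ss$ satisfies $\Tt\subseteq\Ss\subseteq\Tt\cup\Aa$. Any other input lying between $\Tt$ and $\Tt\cup\Aa$ gives the same outcome to every query, and so produces the same pair. This proves (i). Taking $\Tt$ as the input, we also see that $\Tt$ determines $\Aa$. Thus (iii) will follow from (ii) and~\eqref{eq:binom}.

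When round $k$ ends, $\sum_Z\lfloor\deg_\Aa(Z)/k\rfloor\leq\epsilon N$. For $k=3$ this gives $\ex(\Aa)\leq3\epsilon N$. In general it gives $n|\Aa|\leq k\epsilon N+kN\leq2kN$. Hence
\begin{equation}\label{eq:round}
|\Aa|\leq4kN/n\quad\text{from the start of round }k,
\end{equation}
this being trivial for the first round. It remains to count the successful queries.

A successful query of type (a) completes at least $n^{7/10}$ new triads inside $\Tt$, and $\Tt\subseteq\Ss$. So the whole procedure makes at most $(\epsilon\log^3n)N/n$ such queries.

Now fix a round $k$. A successful query of type (b) at $X$ increases the values $\beta(Y)$ of the remaining sets $Y\in\Aa$ by at least $kn^{4/5}$ in total. Each individual $\beta(Y)$ is less than $n^{7/10}$ beforehand. It increases by at most $2\sqrt n$, because $X$ and $Y$ have at most two common neighbours and each of these has at most $\sqrt n$ neighbours in $\Ss$. During the round, $\beta(Y)$ does not decrease while $Y$ remains in $\Aa$. So queries of type (b) contribute at most $3n^{7/10}$ to each $\beta(Y)$. By~\eqref{eq:round}, the number of successful ones is at most
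\[
\frac{4kN}n\cdot\frac{3n^{7/10}}{kn^{4/5}}=\frac{12\epsilon N}n .
\]

In a step of type (c), inequality~\eqref{eq:round} shows that $X$ lies in at least $\epsilon n/4$ groups. These belong to different odd sets, so a successful query marks at least $\frac{\epsilon n}4\binom{k-1}2\geq\epsilon nk^2/36$ new triads. Any other set $Y$ shares at most two groups with $X$, so $\alpha(Y)$ increases by less than $2k$. No other step increases $\alpha(Y)$, and step (c) is used only when (b) does not apply. Hence $\alpha(Y)\leq3kn^{4/5}$ throughout the round.

A newly marked triad has two members in $\Aa$. Charge it to the first of them to leave $\Aa$, or to either if both remain at the end of the round. The triads charged to $Y$ are all counted by $\alpha(Y)$ just before $Y$ leaves or the round ends. So there are at most $3kn^{4/5}$ of them, and the number of successful queries of type (c) in the round is at most
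\[
\frac{4kN}n\cdot3kn^{4/5}\cdot\frac{36}{\epsilon nk^2}=\frac{432\epsilon N}n .
\]
There are $O(\log n)$ rounds, so (ii) follows.\qed
\end{proof}

By~\eqref{eq:size}, every pair in $\PP$ has $|\Aa|\leq(2+3\epsilon)N/n$. Summing $2^{|\Aa|}$ over $\PP$ gives the bound we want.

\begin{cor}\label{cor:nearly}
The logarithm of the number of nearly sparse families is at most $(2+O(\epsilon\log^4n))N/n$.
\end{cor}

\section{How numerous are the even delta-matroids?}\label{sec:even}

We now show that an arbitrary even delta-matroid is determined by a nearly sparse family and a negligible amount of further information. Fix a delta-matroid $D=([n],\Ff)$ with $\Ff\subseteq\Ee$.

A four-element set $U\subseteq[n]$ is a \emph{witness} for an even set $X$ if $X+U$ is feasible, and there are $u\in U$ and $Y\in\{X,X+U\}$ such that $Y+u+x$ is infeasible for all $x\in U-\{u\}$. A set with a witness is infeasible, since otherwise the exchange property would fail for $X$ and $X+U$. Whether $U$ is a witness for $X$ depends only on the feasibility of the sets $X+P$, where $P$ is a non-empty even subset of $U$.

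A face is \emph{large} if its codimension is at most $n/5$, and \emph{void} if it contains no feasible set. An even set is \emph{ordinary} if its distance to a nearest feasible set is exactly two and it lies in no large void face. The next lemma says that every triad of ordinary sets has a member with a witness, and that we have considerable freedom in choosing this witness.

\begin{lem}\label{lem:key}
The family $\Xx$ of ordinary sets has the following property.
\begin{enumerate}
\item[(W)] If $Z+a$, $Z+b$ and $Z+c$ are distinct members of $\Xx$, and $\{a,b,c\}\subseteq C\subseteq[n]$ with $|C|\leq n/5$, then one of these three members has a witness $U$ with $U\cap C\subseteq\{a,b,c\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For each ordinary set $X$, the large face $\{X+A:A\subseteq[n]-C\}$ contains a feasible set. Put $Z'=Z+b+c$.

Suppose first that some $W\in\{Z,Z'\}$ has no feasible neighbour. We have $\{W+b,W+c\}=\{Z+b,Z+c\}$. As $W+b$ is ordinary, Lemma~\ref{lem:nearest} gives distinct $d,e\notin C$ such that $W+b+d+e$ is feasible. Let $X=W+c$ and $U=\{b,c,d,e\}$. Then $X+U$ is feasible, and $X+c+x=W+x$ is infeasible for every $x$. So $U$ is a witness for $X$, as required.

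Suppose instead that $Z$ and $Z'$ both have feasible neighbours. Since $Z+a$, $Z+b$ and $Z+c$ are infeasible, Lemma~\ref{lem:nearest} applied to $Z$ shows that $Z+a+b+c$ is infeasible. Hence
\[
Z'+a=Z+a+b+c,\qquad Z'+b=Z+c\qquad\text{and}\qquad Z'+c=Z+b
\]
are all infeasible. Let $X=Z+a$, and choose $A\subseteq[n]-C$ so that $X+A=Z'+\{a,b,c\}+A$ is feasible. By Lemma~\ref{lem:nearest} applied to $Z'$, there is an element $d\in\{a,b,c\}\cup A$ with $Z'+d$ feasible. Necessarily $d\in A$. Let $U=\{a,b,c,d\}$. Then $X+U=Z'+d$ is feasible, and $X+U+d+x=Z'+x$ is infeasible for each $x\in\{a,b,c\}$. Again $U$ is a witness for $X$.\qed
\end{proof}

The next two lemmas use nothing but (W), and we will apply them again in Section~\ref{sec:val}. So we define a \emph{witness system} to be any family $\Xx\subseteq\Ee$, together with a collection of four-element subsets of $[n]$ for each $X\in\Xx$, called the witnesses for $X$, such that (W) holds. A \emph{cover} for $X$ is a subset of $[n]$ that meets every witness for $X$.

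\begin{lem}\label{lem:covers}
Let $\Xx$ be a witness system, let $Z$ be an odd set, and let $0\leq r\leq n/20$.
\begin{enumerate}
\item[(i)] If distinct members $Z+a$, $Z+b$ and $Z+c$ of $\Xx$ have covers $C_a$, $C_b$ and $C_c$ of size at most $r$, then one of these covers meets $\{a,b,c\}$.
\item[(ii)] There are at most $4r+2$ elements $a$ such that $Z+a$ belongs to $\Xx$ and has a cover of size at most $r$ that does not contain $a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply (W) with $C=C_a\cup C_b\cup C_c\cup\{a,b,c\}$, which has size at most $3r+3\leq n/5$. The resulting witness meets the corresponding cover, and can do so only in $\{a,b,c\}$.

For (ii), let $P$ be the set of these elements, and choose such a cover $C_a$ for each $a\in P$. Form a graph on $P$ by joining $a$ to every element of $C_a\cap P$. Its average degree is at most $2r$, so by Tur\'an's theorem it has a stable set of size at least $|P|/(2r+1)$. By (i) it has no stable set of size three.\qed
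\end{proof}

A set $R\subseteq[n]$ and a ranking of the elements of $[n]$ define a \emph{lexicographic order} on $\Ee$, in which $Y\prec X$ if the highest-ranked element of $X+Y$ belongs to $X+R$. This is a total order, since it compares $Y+R$ and $X+R$ as binary numbers. There are at most $2^nn!$ such orders. A witness $U$ for $X$ is \emph{visible} if $X+P\prec X$ for every non-empty even subset $P$ of $U$. This happens whenever the three highest-ranked elements of $U$ belong to $X+R$.

\begin{lem}\label{lem:compress}
For every witness system $\Xx$ there is a lexicographic order in which the members of $\Xx$ with no visible witness form the union of a nearly sparse family and a family of size $O(\epsilon\log n)N/n$.
\end{lem}

\begin{proof}
Let $\ell=\lceil40\log n\rceil$ and $t=\lceil n^{3/10}\rceil$. Let $\Xx_1$ consist of the members $X$ of $\Xx$ that have a cover of size at most $4\ell$, and fix such a cover $C_X$ for each of them. Let $\Xx_2$ consist of the members of $\Xx_1$ that have, for every $a\in[n]$, a cover of size at most $4t$ not containing $a$. We show that $\Xx_2$ is nearly sparse, and that in a suitable order few members of $\Xx-\Xx_2$ lack a visible witness.

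There are at least $(n-4\ell)|\Xx_1|$ pairs $(X,a)$ with $X\in\Xx_1$ and $a\notin C_X$. By Lemma~\ref{lem:covers}(ii), each odd set equals $X+a$ for at most $16\ell+2$ of them. Therefore
\begin{equation}\label{eq:X1}
|\Xx_1|=O(\log n)N/n .
\end{equation}
The same lemma gives $\deg_{\Xx_2}(Z)\leq16t+2\leq\sqrt n$ for every odd set $Z$.

By Lemma~\ref{lem:covers}(i), every triad in $\Xx_2$ has two members $X$ and $Y$ such that $X+Y$ contains an element $x$ of $C_X$. There are at most $4\ell|\Xx_1|$ choices for $(X,x)$. The set $Y$ is a neighbour of $X+x$, so it can then be chosen in at most $16t+2$ ways. The third member is adjacent to one of the two common neighbours of $X$ and $Y$, so it can be chosen in at most $2(16t+2)$ ways. By~\eqref{eq:X1}, the number of triads in $\Xx_2$ is $O(Nn^{-2/5}\log^2n)$. Thus $\Xx_2$ is nearly sparse.

Now choose $R$ uniformly at random, and rank the elements of $[n]$ by independent scores, uniform in $[0,1]$ and independent of $R$. For each fixed $X$, the set $X+R$ is uniformly distributed.

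Let $X\in\Xx-\Xx_1$. The union of a maximal collection of pairwise disjoint witnesses for $X$ is a cover, so such a collection has more than $\ell$ members. Each is contained in $X+R$ with probability $1/16$, independently of the others. So $X$ has no visible witness with probability at most $(15/16)^\ell\leq n^{-3}$.

Let $X\in\Xx_1-\Xx_2$, and choose $a$ so that every cover for $X$ avoiding $a$ has more than $4t$ elements. Take a maximal collection of witnesses $U_i$ for $X$ such that the sets $U_i-\{a\}$ are pairwise disjoint. The union of the sets $U_i-\{a\}$ is a cover, so there are more than $t$ of them. Condition on the score of $a$ being $1-y$. If $a\in U_i$, then with probability $(y/2)^3$ the other three elements of $U_i$ outrank $a$ and lie in $X+R$. If $a\notin U_i$, then $U_i\subseteq X+R$ with probability $1/16$. These events are conditionally independent, and each makes the corresponding witness visible. So $X$ has no visible witness with probability at most
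\[
\int_0^1\exp(-ty^3/16)\,dy=O(t^{-1/3})=O(\epsilon).
\]

By~\eqref{eq:X1}, the expected number of members of $\Xx-\Xx_2$ with no visible witness is at most $Nn^{-3}+O(\epsilon)|\Xx_1|=O(\epsilon\log n)N/n$. Some order does at least this well.\qed
\end{proof}

We can now complete the proof of the main theorem.

\begin{proofmain}
The lower bounds were proved in Corollary~\ref{cor:lower}. For the upper bound, let $D$ be a delta-matroid with $\Ff\subseteq\Ee$. By Lemma~\ref{lem:key}, its ordinary sets form a witness system. We record
\begin{itemize}
\item an order $\prec$ given by Lemma~\ref{lem:compress};
\item the first feasible set $F_0$ in this order;
\item the collection of large void faces; and
\item the family $\Ss$ of ordinary sets with no visible witness.
\end{itemize}
We claim that an even set $X\succ F_0$ is feasible if and only if all of the following hold.
\begin{enumerate}
\item[(a)] $X$ lies in no large void face.
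\item[(b)] Some feasible set $Y\prec X$ is at distance two from $X$.
\item[(c)] $X$ has no visible witness.
\item[(d)] $X\notin\Ss$.
\end{enumerate}
A feasible set $X\succ F_0$ clearly satisfies (a), (c) and (d). The highest-ranked element $e$ of $X+F_0$ lies in $X+R$. The exchange property gives another element $f$ of $X+F_0$ with $X+e+f$ feasible. As $e$ outranks $f$, we have $X+e+f\prec X$, which proves (b). Conversely, an infeasible set satisfying (a) and (b) is ordinary, so it cannot satisfy both (c) and (d). This proves the claim.

Conditions (a)--(d) can be checked using only the record and the feasibility of the sets preceding $X$. By induction along $\prec$, the record determines $D$.

It remains to count records. There are at most $2^nn!\,N$ choices for $\prec$ and $F_0$. The number of large faces is
\[
\sum_{i\leq n/5}\binom ni2^i\leq8^{n/5}\sum_{i=0}^n\binom ni4^{-i}=\Big(\frac54\cdot8^{1/5}\Big)^n<1.9^n,
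\]
so the large void faces can be chosen in at most $2^{1.9^n}$ ways. By Lemma~\ref{lem:compress}, Corollary~\ref{cor:nearly} and~\eqref{eq:binom}, the logarithm of the number of choices for $\Ss$ is at most $(2+O(\epsilon\log^4n))N/n$. Hence
\begin{align*}
\log e_n&\leq O(n\log n)+1.9^n+\big(2+O(\epsilon\log^4n)\big)\frac Nn\\
&=\big(1+O(n^{-1/10}\log^4n)\big)\frac{2^n}n,
\end{align*}
as required.\qed
\end{proofmain}

\section{Are most even delta-matroids sparse?}\label{sec:typical}

The first assertion of Theorem~\ref{thm:sparse} follows from Corollary~\ref{cor:lower} and Theorem~\ref{thm:main}. For the second, we modify sparse delta-matroids by making many three-dimensional faces void.

We need two standard facts about a uniformly random subset of an $m$-element set. The Harris--Kleitman inequality~\cite{Kleitman} says that if several events are closed under taking subsets, then the probability of their intersection is at least the product of their probabilities. McDiarmid's inequality~\cite{McDiarmid} says that if adding or removing one element changes a random variable by at most $c$, then the probability that it is at least $\lambda$ below its mean is at most $\exp(-2\lambda^2/(mc^2))$.

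A sparse family $\Ll$ \emph{belongs to} the unique pair $(\Tt,\Aa)\in\PP$ with $\Tt\subseteq\Ll\subseteq\Tt\cup\Aa$. It is \emph{rich} if at least $N/10$ odd sets have two neighbours in $\Ll$.

\begin{lem}\label{lem:rich}
At least half of the sparse families are rich.
\end{lem}

\begin{proof}
Fix $(\Tt,\Aa)\in\PP$. If $|\Aa|\leq1.9N/n$, then at most $2^{1.9N/n}$ families belong to this pair. Otherwise, let $m$ be the number of odd sets with at least two neighbours in $\Aa$. Since $n|\Aa|\leq N+m+\ex(\Aa)$, we have $m\geq4N/5$. So the number of odd sets with at least two neighbours in a random subfamily of $\Aa$ has mean at least $N/5$. Adding or removing one set changes this number by at most $n$, and $|\Aa|\leq3N/n$. By McDiarmid's inequality, it is less than $N/10$ with probability at most $\exp(-N/(150n))$.

In both cases at most $2^{(2-1/150+o(1))N/n}$ of the sparse families belonging to $(\Tt,\Aa)$ fail to be rich. As $\log|\PP|=o(N/n)$, the result follows from Corollary~\ref{cor:lower}.\qed
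\end{proof}

\begin{proofsparse}
Given $(\Tt,\Aa)\in\PP$, define the \emph{weight} of an even set $Y$ to be the sum of
\[
(\deg_\Aa(Z)-2)^++\deg_\Tt(Z)
\]
over all neighbours $Z$ of $Y$. Call $Y$ \emph{light} if its weight is at most $n^{19/20}$. The weights add up to $n(\ex(\Aa)+n|\Tt|)=O(Nn^{9/10}\log^3n)$, so all but $o(N)$ even sets are light.

A \emph{site} is a triple $(Z,\{a,b\},c)$ in which $Z$ is odd and $a$, $b$ and $c$ are distinct elements. Its \emph{cube} is the face $\{Z+P:P\subseteq\{a,b,c\}\}$. Of the four even sets in the cube, we call $Z+a$ and $Z+b$ \emph{old}, and $Z+c$ and $Z+a+b+c$ \emph{new}. Each new set forms a triad with the two old sets, and each odd set in the cube is adjacent to a new set. A site \emph{suits} a sparse family $\Ll$ if its old sets are in $\Ll$ and its new sets are light for the pair to which $\Ll$ belongs. The new sets are then not in $\Ll$.

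Suppose that $\Ll$ is rich. Then at least $(n-2)N/10$ sites have their old sets in $\Ll$. A given even set $Y$ is new in at most $2n$ of these sites. Indeed, once $c$ is chosen, $Y+c$ is either $Z$ or $Z+a+b$, and its two neighbours in $\Ll$ determine $\{a,b\}$. Only $o(N)$ even sets are not light, so at least $2N$ sites suit $\Ll$.

Let $h=\lceil1.1^n\rceil$. A \emph{plan} is a set of $h$ sites whose cubes are at pairwise distance at least three. It suits $\Ll$ if all its sites do. Choosing one site rules out only polynomially many others, so each rich family is suited by at least $N^h/h!$ plans. There are $s_n/2$ sparse families, by Lemma~\ref{lem:construct}. Hence, by Lemma~\ref{lem:rich}, there are at least $\frac14s_n(N/h)^h$ pairs $(\Ll,\Pi)$ in which the plan $\Pi$ suits $\Ll$.

Consider such a pair, with $\Ll$ belonging to $(\Tt,\Aa)$, and let $\Aa'$ be obtained from $\Aa$ by removing the old sets of $\Pi$. Call $(\Ll,\Pi)$ \emph{clear} if
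\begin{enumerate}
\item[(i)] each odd set in a cube of $\Pi$ has no neighbour in $\Ll\cap\Aa'$; and
\item[(ii)] each other odd set adjacent to a new set of $\Pi$ has at most one neighbour in $\Ll\cap\Aa'$.
\end{enumerate}
Fix $(\Tt,\Aa)$ and a plan $\Pi$ whose new sets are light. Let $\Ll$ range over the sparse families that belong to $(\Tt,\Aa)$ and are suited by $\Pi$. The families $\Ll\cap\Aa'$ are distinct, and the collection of them is closed under taking subfamilies. Each condition in (i) and (ii) is also preserved by taking subfamilies. A uniformly random subfamily of $\Aa'$ satisfies the condition at $Z$ with probability at least $\theta\,2^{-(\deg_\Aa(Z)-2)^+}$, where $\theta=1/4$ in case (i) and $\theta=3/4$ in case (ii). Each site imposes conditions only on the at most $2n$ neighbours of its two new sets, and four of these conditions fall under (i). By the Harris--Kleitman inequality, the proportion of the families $\Ll$ for which $(\Ll,\Pi)$ is clear is at least $q^h$, where
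\[
q=3^{-4}\,(3/4)^{2n}\,2^{-2n^{19/20}} .
\]
Summing over $(\Tt,\Aa)$ and $\Pi$, we find at least $\frac14s_n(qN/h)^h$ clear pairs.

Given a clear pair, form $\Ll'$ from $\Ll$ by deleting every member of $\Tt$ at distance two from a new set, and then adding all the even sets in the cubes of $\Pi$. By (i), the neighbours in $\Ll'$ of an odd set in a cube are exactly its three neighbours in that cube. An odd set outside the cubes has at most one neighbour in their union. If it is adjacent to a new set, then by (ii) it has at most two neighbours in $\Ll'$. If it is not, then its neighbours in $\Ll'$ all lie in $\Ll$, so again there are at most two. Hence Lemma~\ref{lem:construct} applies, and $([n],\Ee-\Ll')$ is a delta-matroid.

Finally we bound the number of clear pairs giving the same $\Ll'$. The triads of $\Ll'$ determine the cubes, and each cube arises from twelve sites. Given $\Pi$, we recover $\Ll$ by removing the new sets and restoring the deleted ones. Each new set is light, so at most $n^{19/20}$ of the $\binom n2$ sets at distance two from it were deleted. Thus at most $\mu^h$ clear pairs give the same $\Ll'$, where $\mu=12n^{4n^{19/20}}$. Now $qN/\mu=(9/8-o(1))^n\geq4h$, and so
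\[
\frac{e_n}2\geq\frac{s_n}4\Big(\frac{qN}{\mu h}\Big)^h\geq\frac{s_n}4\,4^h\geq\frac{s_n}2\,2^h .
\]
This proves the theorem.\qed
\end{proofsparse}

\section{How large is the space of valuations?}\label{sec:val}

Following Rinc\'on~\cite{Rincon}, a function $p\colon\Ee\to\mathbb R$ is a \emph{tropical Wick vector} if, for all distinct odd sets $Z$ and $Z'$, the minimum of the terms
\begin{equation}\label{eq:wick}
p(Z+x)+p(Z'+x),\qquad x\in Z+Z',
\end{equation}
is attained at least twice. Specifying two minimizing terms for each pair $Z,Z'$ defines a polyhedral cone in $\mathbb R^\Ee$. The space $\Ww_n$ is the union of these finitely many cones, and its dimension is the largest of their dimensions. Once more the lower bound comes from sparse families.

\begin{lem}\label{lem:cone}
If $\Ll$ is sparse, then every non-negative function on $\Ee$ that vanishes outside $\Ll$ is a tropical Wick vector.
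\end{lem}

\begin{proof}
If $|Z+Z'|=2$, the two terms in~\eqref{eq:wick} are equal. If $|Z+Z'|\geq6$, then at least two terms are zero, because $Z$ and $Z'$ each have at most two neighbours in $\Ll$.

Let $Z+Z'=\{a,b,c,d\}$, and suppose that the terms indexed by $a$, $b$ and $c$ are all positive. By symmetry we may assume that $\Ll$ contains $Z+a$, $Z+b$, and one of $Z+c$ and $Z'+c$. These three sets form a triad, with common neighbour $Z$ in the first case and $Z+a+b$ in the second. This is impossible, so again at least two terms are zero.\qed
\end{proof}

\begin{proofdim}
Lemma~\ref{lem:cone} and Corollary~\ref{cor:lower} give $\dim\Ww_n\geq(1-o(1))2^n/n$.

For the upper bound, let $V$ be the linear span of one of the cones above. Call a four-element set $U$ a witness for $X\in\Ee$ if there is a two-element subset $P$ of $U$ such that
\begin{equation}\label{eq:relation}
p(X)+p(X+U)=p(X+P)+p(X+U+P)\qquad\text{for all }p\in V .
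\end{equation}
This makes $\Ee$ a witness system. Indeed, given $Z$, $a$, $b$, $c$ and $C$ as in (W), choose $d\notin C$ and let $U=\{a,b,c,d\}$. The cone specifies two equal terms in~\eqref{eq:wick} for the pair $Z,Z+U$. Let them be indexed by $x$ and $y$, where $x\neq d$. Then~\eqref{eq:relation} holds with $X=Z+x$ and $P=\{x,y\}$.

Take the order given by Lemma~\ref{lem:compress}, and let $\Ss$ be the family of even sets with no visible witness. For $X\notin\Ss$, equation~\eqref{eq:relation} expresses $p(X)$ in terms of the values of $p$ at earlier sets. So every $p\in V$ is determined by its restriction to $\Ss$, and $\dim V\leq|\Ss|$. A nearly sparse family has excess $o(N)$, and hence size at most $(2+o(1))N/n$ by~\eqref{eq:size}. Therefore $|\Ss|\leq(1+o(1))2^n/n$.\qed
\end{proofdim}

\end{document}
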